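\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\textup{ex}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof that $C_{10}$ has positive Tur\'an density in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_n$ be the $n$-dimensional hypercube, and let $\ex(Q_n,C_{10})$ be the
largest size of a subgraph of $Q_n$ with no cycle of length ten. Grebennikov and
Marciano showed that such a subgraph can contain a proportion $0.036$ of all the
edges. We give a short, self-contained proof that
\[
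  \ex(Q_n,C_{10}) \geq \frac{1}{16}\cdot e(Q_n)
\]
for every $n$. It uses no classification of $10$-cycles, no case analysis and no
estimate for the rank of a random matrix.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of the hypercube $Q_n$ are the subsets of $[n]=\{1,\dots,n\}$.
Writing $S+x$ for $S\cup\{x\}$, its edges are the pairs $\{S,S+x\}$ with
$x\notin S$. Such an edge has \emph{lower end} $S$, \emph{upper end} $S+x$ and
\emph{direction} $x$. The sets of a given size form a \emph{level}, and the
subgraph induced by two consecutive levels is a \emph{layer}. We write $e(G)$ for
the number of edges of a graph $G$, and $\ex(Q_n,H)$ for the maximum of $e(G)$
over all $H$-free subgraphs $G$ of $Q_n$. If $\ex(Q_n,H)/e(Q_n)$ is bounded away
from zero, then $H$ is said to have positive Tur\'an density in the hypercube.

The question of which even cycles have this property goes back to
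Erd\H{o}s~\cite{Erdos}. The cycle $C_4$ has it because it does not fit in a
layer, and $C_6$ has it by results of Chung~\cite{Chung} and of Brouwer, Dejter
and Thomassen~\cite{BDT}. Work of Chung~\cite{Chung} and of F\"uredi and
\"Ozkahya~\cite{FO} shows that $C_8$ and all even cycles of length at least $12$
do not (see also Conlon~\cite{Conlon}). The last case was settled by Grebennikov
and Marciano~\cite{GM}, who adapted the daisy-free hypergraphs of Ellis, Ivan and
Leader~\cite{EIL} to prove that
\begin{equation}\label{eq:GM}
  \ex(Q_n,C_{10})>\frac{c}{8}\cdot e(Q_n),
  \qquad\text{where}\quad c=\prod_{k=1}^{\infty}\big(1-2^{-k}\big)\approx 0.289.
\end{equation}
The purpose of this note is to give a simpler proof, which also yields a larger
constant.

\begin{theorem}\label{thm:main}
For every $n\in\N$,
\[
  \ex(Q_n,C_{10})\geq\frac{1}{16}\cdot e(Q_n).
\]
\end{theorem}

Since $c<1/2$, this implies \eqref{eq:GM} for every $n$.

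We know of two earlier proofs that $C_{10}$ has positive density, and each quotes
a separate study of the $10$-cycles in a layer. The proof in~\cite{GM} builds a
dense induced $C_6$-free subgraph of each layer from random bases over $\F_2$,
and then invokes a colouring theorem of Axenovich and Martin~\cite{AM}.
Peji\'c~\cite{Pejic} works over $\F_3$ and needs no colouring. He starts instead
from the list of five types of $10$-cycle found by Axenovich, Martin and
Winter~\cite{AMW}, and excludes them by three computations with determinants and
coefficients. His constant, $1/8$, is the best we are aware of, and we do not
match it.

We keep the two-step plan of~\cite{GM}, but give a new argument for each step and
quote nothing. A \emph{hexagon} is a $6$-cycle with lower vertices $I+x$, $I+y$,
$I+z$ and upper vertices $I+x+y$, $I+x+z$, $I+y+z$, where $x,y,z\notin I$ are
distinct. The \emph{parity} of an edge $\{S,S+x\}$ is the parity of the number of
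elements of $S$ that are smaller than $x$.

\begin{theorem}\label{thm:parity}
Let $C$ be a $10$-cycle in a layer of $Q_n$. If all edges of $C$ have the same
parity, then $C$ passes through all six vertices of some hexagon.
\end{theorem}

This is a restatement of the colouring theorem used in~\cite{GM}, which says that
such a cycle is never induced, and which is due to Axenovich and
Martin~\cite{AM} and to Alon, Radoi\v{c}i\'c, Sudakov and Vondr\'ak~\cite{ARSV}.
Our contribution is its proof, a short count of the crossings in the chord
diagram of $C$.

For the second step, suppose that the vertices of $Q_n$ are coloured red and
blue. Call an edge \emph{rising} if its lower end is red and its upper end is
blue.

\begin{theorem}\label{thm:rising}
For every $n\in\N$, there is a red--blue colouring of the vertices of $Q_n$ in
which at least $e(Q_n)/8$ edges are rising, but no hexagon consists of rising
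edges.
\end{theorem}

The idea of labelling the coordinates by vectors over $\F_2$ comes
from~\cite{EIL}, and the use of random labels together with one extra vector
$v_0$ follows~\cite{GM}. The new point is that we never ask for a set of labels
to be a basis. We attach to every set the least non-zero vector orthogonal to its
labels. This treats all layers at once, and the only probabilities needed are
those of three fair coin tosses.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} using
Theorems~\ref{thm:parity} and~\ref{thm:rising}}]
Colour the vertices as in Theorem~\ref{thm:rising}, and let $G$ consist of the
rising edges of whichever parity is more common among them. Then
$e(G)\geq e(Q_n)/16$. In $G$, all edges at a red vertex go up and all edges at a
blue vertex go down. So every cycle of $G$ lies in one layer, with its lower
vertices red and its upper vertices blue. If such a cycle had length $10$, then
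Theorem~\ref{thm:parity} would give a hexagon on six of its vertices, and all
edges of this hexagon would be rising. Hence $G$ is $C_{10}$-free.
\end{proof}

Like the graph in~\cite{GM}, our $G$ also avoids $C_4$ and $C_6$, because a layer
has no $4$-cycles and its only $6$-cycles are hexagons.

\section{Proof of Theorem~\ref{thm:parity}}

Every direction occurs an even number of times on $C$, so at most five directions
occur. The cycle has five vertices in each of two consecutive levels, whereas in
a cube of dimension at most four, one of any two consecutive levels has at most
four vertices. So $C$ uses exactly five directions, each of them twice.

Say that two directions \emph{cross} if their edges alternate around $C$, and let
$N(x)$ be the set of directions that cross $x$. Let $S$ and $S'$ be the lower
ends of the two edges of direction $x$. Deleting these edges leaves two paths,
one of which joins $S$ to $S'$, and a direction occurs exactly once on this path
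if and only if it crosses $x$. Therefore
\begin{equation}\label{eq:N}
  N(x)=S\mathbin{\triangle}S'.
\end{equation}
Now $S\neq S'$ and $|S|=|S'|$, and the two edges have the same parity. Hence
\begin{equation}\label{eq:even}
  \text{$N(x)\neq\emptyset$, and $N(x)$ has an even number of elements on each
  side of $x$.}
\end{equation}

From now on only the order of the five directions matters, so we call them
$1<2<3<4<5$. By \eqref{eq:even} with $x=2$ and $x=4$, the directions $1$ and $2$
do not cross, and neither do $4$ and $5$. Thus, by \eqref{eq:even} again, each of
$N(1)$ and $N(2)$ consists of two of $3,4,5$, and each of $N(4)$ and $N(5)$
consists of two of $1,2,3$. Counting the crossings between $\{1,2\}$ and
$\{4,5\}$ from both sides gives
\[
  4-\big|N(3)\cap\{1,2\}\big|=4-\big|N(3)\cap\{4,5\}\big|.
\]
The two intersections therefore have the same size, which is even and non-zero by
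\eqref{eq:even}. So $3$ crosses all the other directions, and for some
$y\in\{4,5\}$ we have
\[
  N(1)=\{3,y\}\qquad\text{and}\qquad N(y)=\{1,3\}.
\]

The four edges of directions $1$ and $y$ alternate, and cut $C$ into four paths.
A direction of $C$ outside $\{1,3,y\}$ crosses neither $1$ nor $y$, so both of
its edges lie on the same one of these paths. It follows that all ends of the
four edges have the same part $I$ outside $\{1,3,y\}$. By \eqref{eq:N}, and since
lower ends have equal size, the edges of direction $1$ have lower ends $I+3$ and
$I+y$, and the edges of direction $y$ have lower ends $I+1$ and $I+3$. Their
upper ends are then $I+1+3$, $I+1+y$ and $I+3+y$, which completes the vertex set
of a hexagon. \qed

\section{Proof of Theorem~\ref{thm:rising}}

Order the vectors of $\F_2^{n+1}$ by reading them as integers written in binary,
and choose $v_0,v_1,\dots,v_n\in\F_2^{n+1}$ independently and uniformly at
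random. For $S\subseteq[n]$, let
\[
  u_S=\min\big\{u\in\F_2^{n+1}\setminus\{0\} : u\cdot v_i=0
  \text{ for all } i\in S\big\}.
\]
This exists because there are at most $n$ equations in $n+1$ unknowns. Colour $S$
red if $u_S\cdot v_0=1$, and blue otherwise.

\begin{claim}\label{claim:hexagon}
Whatever the vectors $v_0,\dots,v_n$ are, no hexagon consists of rising edges.
\end{claim}

\begin{proof}
Suppose that $I+x$, $I+y$, $I+z$ are red and $I+x+y$, $I+x+z$, $I+y+z$ are blue.
If $u_{I+x}=u_{I+y}$, then this vector is orthogonal to both $v_x$ and $v_y$, so
by minimality it equals $u_{I+x+y}$, and $I+x+y$ would be red. By symmetry, the
vectors $u_{I+x}$, $u_{I+y}$, $u_{I+z}$ are distinct. Each of them has inner
product $1$ with $v_0$, and hence so does their sum. Thus they are linearly
independent.

Say that $u_{I+x}$ is the largest of the three. Their span has dimension three,
so it contains a non-zero vector $w$ satisfying the following two linear
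conditions: $w\cdot v_x=0$, and $w$ has a $0$ in the position of the leading $1$
of $u_{I+x}$. Every vector in the span vanishes in all higher positions and is
orthogonal to $v_i$ for all $i\in I$. So $w<u_{I+x}$, and $w\cdot v_i=0$ for all
$i\in I+x$, contrary to the definition of $u_{I+x}$.
\end{proof}

\begin{claim}\label{claim:density}
Each edge of $Q_n$ is rising with probability at least $1/8$.
\end{claim}

\begin{proof}
Consider an edge $\{S,S+x\}$. The vector $u_S$ is non-zero and depends only on
the $v_i$ with $i\in S$, so $u_S\cdot v_x=1$ with probability $1/2$. Fix any
$v_1,\dots,v_n$ for which this happens. Then $u_S$ and $u_{S+x}$ are distinct
non-zero vectors, so they are linearly independent. Their inner products with
$v_0$ are therefore independent uniform bits, and these equal $1$ and $0$,
respectively, with probability $1/4$.
\end{proof}

By Claim~\ref{claim:density} and linearity of expectation, some choice of
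$v_0,\dots,v_n$ makes at least $e(Q_n)/8$ edges rising. By
Claim~\ref{claim:hexagon}, the resulting colouring is as required. \qed

\end{document}
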